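\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\VV}{\mathbb V}
\newcommand{\Sd}{\mathcal S^3_d}
\newcommand{\ep}{\varepsilon^{p}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}

\title[Thermo-plasticity for Prandtl--Reuss-type models]{Thermo-plasticity for Prandtl--Reuss-type models: global strong solutions under thermal softening}
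\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dynamics of a perfectly plastic body which is heated by its plastic work and whose yield set depends on the temperature. The model contains no viscosity, no hardening and no gradient regularization. In a smooth three-dimensional domain with frictionless insulated walls we construct global strong solutions for $H^1$ data of any size, provided that the adiabatic plastic modulus is positive and the thermal stress is bounded or neglected. The plastic strain rate is square integrable up to the boundary, so these solutions never form a slip surface. For homothetic yield sets, such as those of von Mises and Tresca, the condition on the modulus is also necessary. For a thermal stress linear in the temperature we obtain strong solutions locally in time, and on any given interval if the expansion coefficient is small.
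\end{abstract}

\maketitle

\section{Introduction}

Plastic work heats a metal, and a hotter metal yields at a lower stress. This feedback is the accepted cause of adiabatic shear bands, cf.~\cite{Wright}. The available existence theorems control it by viscosity or by hardening. We ask whether the equations can be solved with neither, and whether heat conduction suffices to keep the plastic flow from concentrating on surfaces.

Let $\Omega\subset\R^3$ be a bounded domain with a $C^\infty$ boundary, filled with a homogeneous isotropic material of unit density. We consider the system
\begin{equation}\label{system}
\left\{
\begin{aligned}
u_{tt}-\Div\big(\sigma-\beta(\theta)I\big)&=f,\\
\sigma&=\DD(\varepsilon(u)-\ep),\\
\ep_t&\in\mathcal N_{K(\theta)}(\sigma^d),\\
c(\theta)\theta_t-\kappa\Delta\theta+\beta(\theta)\Div u_t&=\sigma^d:\ep_t
\end{aligned}
\right.
\qquad\text{in }Q_T=\Omega\times(0,T).
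\end{equation}
The unknowns are the displacement $u$, the temperature $\theta$ and the plastic strain $\ep\in\Sd$. Here $\mathcal S^3$ is the space of symmetric $3\times3$ matrices, $\Sd$ is its traceless subspace, $\sigma^d=\sigma-\frac13(\tr\sigma)I$, and $\varepsilon(u)$ is the symmetric gradient. The elasticity tensor is $\DD\varepsilon=2\mu\varepsilon^d+\lambda(\tr\varepsilon)I$. The shear modulus $\mu$, the bulk modulus $\lambda$ and the conductivity $\kappa$ are positive constants. The function $c$ is the heat capacity and $-\beta(\theta)I$ is the thermal stress.

The third relation is the Prandtl--Reuss flow rule, in which $\mathcal N_{K(\theta)}$ is the normal cone, taken in $\Sd$, to the yield set $K(\theta)\subset\Sd$. In terms of the support function $H(\theta,\xi)=\max_{\Sigma\in K(\theta)}\Sigma:\xi$ it reads
\begin{equation}\label{flow}
\sigma^d\in K(\theta),\qquad \sigma^d:\ep_t=H(\theta,\ep_t).
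\end{equation}
The temperature ranges over $J=[0,\infty)$ or over $J=[0,\theta_c]$, where $\theta_c>0$ is a melting temperature.

\begin{assumption}\label{ass}
There is $L\ge1$ such that for all $\theta,s\in J$ and $\xi\in\Sd$:
\begin{itemize}
\item[a)] $K(\theta)$ is compact and convex, contains $0$, and $OK(\theta)O^T=K(\theta)$ for every orthogonal matrix $O$;
\item[b)] $\partial_\theta H$ exists and is continuous on $J\times\Sd$, $H(\theta,\xi)+|\partial_\theta H(\theta,\xi)|\le L|\xi|$, and
\[
H(s,\xi)\le H(\theta,\xi)+\partial_\theta H(\theta,\xi)(s-\theta)+L|\xi|\frac{(s-\theta)^2}{1+\theta};
\]
\item[c)] $c$ is Lipschitz, $L^{-1}\le c\le L$, $\beta\in C^2(J)$, $\beta(0)=0$ and $|\beta'(\theta)|+(1+\theta)|\beta''(\theta)|\le L$;
\item[d)] if $J=[0,\theta_c]$, then $K(\theta_c)=\{0\}$ and $\beta\equiv0$.
\end{itemize}
\end{assumption}

The decisive hypothesis is the positivity of the adiabatic plastic modulus,
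\begin{equation}\label{stab}
2\mu\,c(\theta)|\xi|^2+H(\theta,\xi)\,\partial_\theta H(\theta,\xi)>0\qquad\text{for all }\theta\in J,\ \xi\in\Sd\setminus\{0\}.
\end{equation}
We prescribe the initial values
\begin{equation}\label{init}
u(0)=u_0,\qquad u_t(0)=v_0,\qquad \ep(0)=\ep_0,\qquad\theta(0)=\theta_0.
\end{equation}
The body is driven by frictionless, thermally insulated walls with a given normal velocity:
\begin{equation}\label{bc}
u_t\cdot n=g,\qquad(\sigma n)_{\tan}=0,\qquad\partial_n\theta=0\qquad\text{on }\partial\Omega\times(0,T),
\end{equation}
where $n$ is the outer normal and the subscript denotes the tangential part.

The usual yield sets are homothetic: $K(\theta)=k(\theta)K_0$, where $k\ge0$ and $K_0$ is, for instance, the von Mises ball or the Tresca set. Condition b) then holds if $k\in C^1(J)$, both $k$ and $k'$ are bounded, and $k''\le C/(1+\theta)$ in the sense of distributions. With $R=\max_{\Sigma\in K_0}|\Sigma|$, condition \eqref{stab} becomes
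\begin{equation}\label{stab-hom}
2\mu\,c(\theta)+R^2k(\theta)k'(\theta)>0\qquad\text{for all }\theta\in J.
\end{equation}
Admissible softening laws include the following.
\begin{itemize}
\item The Johnson--Cook factor $k=k_0(1-(\theta/\theta_c)^a)$, $a\ge1$, on $J=[0,\theta_c]$. For $a=R=1$ and constant $c$, condition \eqref{stab-hom} says that $k_0^2/(2\mu c\theta_c)<1$. For a strong steel this ratio is of order $10^{-3}$.
\item Exponential softening, $k=k_0\exp(-\theta/\theta_1)$, on $J=[0,\infty)$.
\item The law $k=k_0(1-\theta/\theta_1)_+^2$ on $J=[0,\infty)$, for which the yield set collapses to a point when $\theta\ge\theta_1$.
\end{itemize}

Isothermal perfect plasticity goes back to Suquet \cite{Suquet} and, with inertia, to Anzellotti and Luckhaus \cite{AL}. In that theory the plastic strain is a measure. Spatial regularity in dynamics was obtained by Babadjian and Mifsud \cite{BM} for short times in a simplified model, by comparing a solution with its translates. Babadjian, Giacomini and Mora \cite{BGM} proved interior Sobolev regularity of the stress and the velocity for smooth, uniformly convex yield sets.

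For thermally coupled models, Bartels and Roub\'i\v cek \cite{BR08} and Rossi \cite{Rossi} allow a temperature-dependent yield set, but use Kelvin--Voigt viscosity together with a rate-dependent flow rule. In the perfectly plastic limit studied in \cite{Rossi} the dependence on the temperature is dropped. Rate-independent flow rules are treated in \cite{BR11,Roubicek}, again with Kelvin--Voigt viscosity. Che\l mi\'nski and Racke \cite{ChR} admit thermal softening in the presence of kinematic hardening, after a modification of the heat equation.

The closest work is the recent paper of Owczarek \cite{Owczarek}. It treats \eqref{system} with $\beta(\theta)=\theta$, a clamped boundary, finite-energy data and homothetic, possibly anisotropic yield sets which collapse at a finite temperature. Its result is the existence of global relaxed entropy--energy states. These carry defect measures, and the flow rule \eqref{flow} is not established for them. In fact, it is shown there that the relaxed balance conditions do not imply it. To our knowledge, the existence of solutions which satisfy the flow rule and the heat equation in \eqref{system} has been open for softening materials, even when $\beta\equiv0$. We settle this question for the boundary conditions \eqref{bc}. Our hypotheses differ from those of \cite{Owczarek}, so neither result contains the other.

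Our construction shares some features with the method of Gwiazda, Klawe and \'Swierczewska-Gwiazda \cite{GKS} for quasi-static Norton--Hoff models. They keep the whole dissipation as the heat source and identify it through the monotonicity of the flow rule at a fixed temperature. They also use a two-level approximation in which the Galerkin limit for the temperature is taken first, so that the heat equation admits nonlinear test functions. Our approximation also has two levels, with the classical return mapping \cite{Moreau,SH} as the outer level.

The Norton--Hoff law bounds the inelastic strain rate in a reflexive space, whereas \eqref{flow} bounds it in $L^1$ at best. Three observations make up for this loss. First, when monotonicity is applied to two neighbouring material points, its defect is a second difference of the temperature (Lemma~\ref{lem:plastic}). Second, since the approximate heat equation holds pointwise, it can be combined with the flow rule. Under \eqref{stab} this bounds $\Delta\theta$ and $\ep_t$ linearly by the gradients of velocity and stress (Lemmas~\ref{lem:point} and~\ref{lem:heat}). Third, the boundary terms created by curvature can be absorbed into the energy, because plastic flow preserves volume (Lemmas~\ref{lem:elastic} and~\ref{lem:boundary}).

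\begin{definition}
A triple $(u,\ep,\theta)$ is a strong solution on $(0,T)$ if
\begin{gather*}
u\in W^{1,\infty}(0,T;H^1),\qquad u_t,\ \sigma\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2),\\
\ep\in H^1(0,T;L^2),\qquad\theta\in L^2(0,T;H^2)\cap H^1(0,T;L^2),\qquad\theta\in J\text{ a.e.},
\end{gather*}
the system \eqref{system} holds a.e. in $Q_T$, and \eqref{init}, \eqref{bc} hold in the sense of traces. It is global if this is true for every $T>0$.
\end{definition}

We call the data \emph{admissible} if $f\in H^1(Q_T)$ for every $T$, $g\in C^\infty(\partial\Omega\times[0,\infty))$, $\ep_0\in L^2(\Omega;\Sd)$, the functions $u_0$, $v_0$, $\theta_0$ and $\sigma_0=\DD(\varepsilon(u_0)-\ep_0)$ belong to $H^1$, and
\[
\theta_0\in J,\quad\sigma_0^d\in K(\theta_0)\quad\text{a.e. in }\Omega,\qquad
v_0\cdot n=g(0),\quad(\sigma_0n)_{\tan}=0\quad\text{on }\partial\Omega.
\]

\begin{theorem}\label{thm:main}
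Let Assumption~\ref{ass} and condition \eqref{stab} hold, and let the data be admissible.
\begin{itemize}
\item[(i)] If $\beta$ is bounded, then there exists a global strong solution. For $f=0$ and $g=0$ it satisfies
\begin{multline}\label{main-est}
\|u_t(t)\|_{H^1}^2+\|\sigma(t)\|_{H^1}^2+\|\nabla\theta(t)\|_{L^2}^2+\int_{Q_t}\big(|\ep_t|^2+|\theta_t|^2+|\Delta\theta|^2\big)\\
\le C\exp(Ct)\big(\|v_0\|_{H^1}^2+\|\sigma_0\|_{H^1}^2+\|\nabla\theta_0\|_{L^2}^2\big)
\end{multline}
for all $t\ge0$, where $C$ depends only on $\Omega$ and the material.
\item[(ii)] Let $J=[0,\infty)$ and $\beta(\theta)=\alpha\theta$ with $0<\alpha\le L$. For every $T>0$ there is $t_*>0$, depending on the data but not on $\alpha$, such that a strong solution exists on $(0,\min\{T,t_*\alpha^{-4}\})$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let Assumption~\ref{ass} hold with $K(\theta)=k(\theta)K_0$, and suppose that \eqref{stab-hom} fails. Then there are smooth admissible data, with $f=0$ and $g=0$, which admit no strong solution on any interval $(0,T)$. Consequently, for homothetic yield sets and bounded $\beta$, global strong solutions exist for all admissible data if and only if \eqref{stab-hom} holds.
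\end{theorem}

\begin{remark}
For a strong solution and a measurable set $E\subset\Omega$ we have
\[
\int_E|\ep(t)-\ep_0|\dd x\le(t|E|)^{1/2}\|\ep_t\|_{L^2(Q_t)}.
\]
Hence the slip carried by a layer tends to zero with its thickness, and a shear band cannot collapse to a surface in finite time. Regularity up to the boundary appears to be new even when $K$ does not depend on $\theta$.
\end{remark}

\begin{remark}
We do not prove uniqueness, nor existence for all times in case (ii). Some restriction on the boundary conditions is unavoidable for strong solutions: the isothermal one-dimensional examples in \cite{BGM} show that a Dirichlet condition may fail to be attained.
\end{remark}

Section~\ref{sec:model} discusses the model and reduces it to a first-order system with homogeneous boundary conditions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. The appendices contain facts about the Neumann Laplacian and a boundary identity.

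We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\Omega)$, and $\|\cdot\|_1$, $\|\cdot\|_\infty$ for the norms of $H^1(\Omega)$, $L^\infty(\Omega)$. We set $H^2_n=\{\varphi\in H^2(\Omega):\partial_n\varphi=0\}$. The truncation $\cT:\R\to J$ is the nearest-point map, and $e(s)=\int_0^sc(\cT s')\dd s'$ is the thermal energy.

\section{The physical model. Background and reductions}\label{sec:model}

Only Subsection~\ref{sec:transform} is used in the proofs.

\subsection{Origin of the problem}
The following formal computation shows the roles of $\kappa$ and of \eqref{stab}. Consider a von Mises material with $R=1$ and $\beta=0$ in simple shear, with velocity $v(x,t)$. During plastic flow the shear stress is $s(\theta)=k(\theta)/\sqrt2$, and \eqref{system} reduces to
\[
v_t=s(\theta)_x,\qquad\tilde c\,\theta_t-\kappa\theta_{xx}=s(\theta)v_x,\qquad\tilde c=c+\frac{kk'}{2\mu}.
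\]
Condition \eqref{stab-hom} means that $\tilde c>0$. Let $s'<0$. If $\kappa=0$, the system is elliptic in $(x,t)$ and its initial value problem is ill posed. If $\kappa>0$ and the coefficients are frozen, the growth rate $\omega$ at wave number $\zeta$ solves $\tilde c\omega^2+\kappa\zeta^2\omega=|ss'|\zeta^2$, so that $\omega\le|ss'|/\kappa$. Estimate \eqref{main-est} is a nonlinear counterpart of this bound, valid in three dimensions and across the free boundary between elastic and plastic zones.

\subsection{Thermodynamical properties}
Testing the momentum equation with $u_t$ and integrating the heat equation, we see that every strong solution satisfies the energy balance
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(\frac12|u_t|^2+\frac12\DD^{-1}\sigma:\sigma+e(\theta)\Big)\dd x
=\int_\Omega f\cdot u_t\dd x+\int_{\partial\Omega}g\,\big(n\cdot\sigma n-\beta(\theta)\big).
\]
Suppose that $\ln\theta_0\in L^1(\Omega)$. Test the heat equation with $(\theta+\epsilon)^{-1}$, use $|\beta(\theta)|\le L\theta$ and let $\epsilon\to0$. It follows that $\theta>0$ a.e. and that a primitive $\eta$ of $c(\theta)/\theta$ satisfies
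\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\eta(\theta)\dd x+\int_\Omega\frac{\beta(\theta)}\theta\Div u_t\dd x
=\int_\Omega\Big(\kappa\frac{|\nabla\theta|^2}{\theta^2}+\frac{H(\theta,\ep_t)}\theta\Big)\dd x\ge0.
\]
For $\beta=\alpha\theta$, including $\alpha=0$, this is the second law for the entropy $\eta(\theta)+\alpha\Div u$. The model is then thermodynamically complete in the sense of \cite{GKS}. A bounded $\beta$ may be chosen equal to $\alpha\theta$ on any prescribed bounded range of temperatures.

\subsection{Transformation to a homogeneous first-order problem}\label{sec:transform}
Fix $h\in C^\infty(\overline\Omega)$ equal to $-\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. We extend the normal by $n=\nabla h$ and put $S=\nabla n$. The matrix $S$ is symmetric. Near $\partial\Omega$ we have $|n|=1$ and $Sn=0$.

Equip $\VV=\R^3\times\mathcal S^3$ with the scalar product
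\[
(v,\sigma)\cdot(v',\sigma')=v\cdot v'+\DD^{-1}\sigma:\sigma'.
\]
All norms of $\VV$-valued functions are based on it. Define
\[
\cA(v,\sigma)=-(\Div\sigma,\DD\varepsilon(v)),\qquad
X=\{(v,\sigma)\in H^1(\Omega;\VV):\ v\cdot n=0,\ (\sigma n)_{\tan}=0\text{ on }\partial\Omega\}.
\]
Integration by parts gives $(\cA U,U)=0$ for $U\in X$.

Extend $g$ smoothly to $\overline\Omega\times[0,\infty)$ and let $w=gn-h\nabla g$. On $\partial\Omega$ we have $w\cdot n=g$ and $\varepsilon(w)=gS$, hence $\varepsilon(w)n=0$. Let $\phi(t)\in H^1(\Omega)$ solve
\[
(\phi,\psi)+(\nabla\phi,\nabla\psi)=(f-w_t,\nabla\psi)\qquad\text{for all }\psi\in H^1(\Omega).
\]
The map $f-w_t\mapsto\phi$ is bounded from $L^2$ to $H^1$ and from $H^1$ to $H^2$. Thus $\phi\in L^2(0,T;H^2)\cap H^1(0,T;H^1)$, and $(f-w_t-\nabla\phi)\cdot n=0$ on $\partial\Omega$. Consequently
\[
F=\big(f-w_t-\nabla\phi,\ \DD\varepsilon(w)+\phi_tI\big)\in L^2(0,T;X),\qquad
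U_0=\big(v_0-w(0),\ \sigma_0+\phi(0)I\big)\in X.
\]
We also put $r=\Div w$.

Let $\Gamma=\{0\}\times\Sd$, so that $\Gamma^\perp=\R^3\times\R I$, and let $\cK(\theta)=\{(v,\sigma)\in\VV:\sigma^d\in K(\theta)\}$. For $P=(0,2\mu\xi)\in\Gamma$ we have $|P|^2=2\mu|\xi|^2$ and $(v,\sigma)\cdot P=\sigma^d:\xi$. Hence
\[
\cH(\theta,P):=H(\theta,\xi)=\max_{U\in\cK(\theta)}U\cdot P\ge0.
\]
We enlarge $L$ so that Assumption~\ref{ass}\,b) also holds for $\cH$. In the unknowns
\[
U=(v,\sigma+\phi I),\qquad v=u_t-w,\qquad P=(0,2\mu\ep_t),
\]
the problem becomes
\begin{equation}\label{abstract}
\left\{
\begin{aligned}
&U_t+\cA U+P=F-(\nabla\beta(\theta),0),\\
&U\in\cK(\theta),\qquad P\in\Gamma,\qquad U\cdot P=\cH(\theta,P),\\
&e(\theta)_t-\kappa\Delta\theta+\beta(\theta)(\Div v+r)=U\cdot P,
\end{aligned}
\right.
\end{equation}
with $U(t)\in X$, $\theta(t)\in H^2_n$, $U(0)=U_0$ and $\theta(0)=\theta_0$. Conversely, $u$ and $\ep$ are recovered from a solution of \eqref{abstract} by integration in time.

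Condition \eqref{stab} is automatically uniform: there is $\delta\in(0,L^{-1}]$ such that
\begin{equation}\label{delta}
c(\theta)+\cH(\theta,\nu)\,\partial_\theta\cH(\theta,\nu)\ge\delta\qquad\text{for all }\theta\in J,\ \nu\in\Gamma,\ |\nu|=1.
\end{equation}
On bounded parts of $J$ this follows by compactness. If $J=[0,\infty)$ and $\gamma=-\partial_\theta\cH(\theta,\nu)>0$, take $s=\theta+\gamma(1+\theta)/(2L)$ in b). This gives $0\le L-\gamma^2(1+\theta)/(4L)$, that is, $\gamma\le2L(1+\theta)^{-1/2}$. So the left-hand side of \eqref{delta} exceeds $1/(2L)$ for large $\theta$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In Subsections~\ref{sec:approx}--\ref{sec:limit} the function $\beta$ is bounded. The constants $C$, $C_i$ and $\tau_0\in(0,1]$ depend only on $\Omega,\mu,\lambda,\kappa,L,\delta$. In particular, they do not depend on $\sup|\beta|$.

\subsection{Approximate solutions}\label{sec:approx}
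Let $\Pi_\theta$ be the nearest-point projection of $\VV$ onto $\cK(\theta)$. For $V\in\VV$ put $U=\Pi_\theta V$ and $Z=V-U$. The vector $Z$ is an outer normal to $\cK(\theta)$ at $U$, and $\cK(\theta)$ contains $0$ and is invariant under translations by $\Gamma^\perp$. Therefore
\begin{equation}\label{proj}
Z\in\Gamma,\qquad U\cdot Z=\cH(\theta,Z)\ge0,\qquad|U|^2+|Z|^2\le|V|^2.
\end{equation}
For two such triples $(\theta_i,U_i,Z_i)$ we have $U_2\cdot Z_1\le\cH(\theta_2,Z_1)$ and $U_1\cdot Z_2\le\cH(\theta_1,Z_2)$. Hence
\begin{equation}\label{mono}
(U_1-U_2)\cdot(Z_1-Z_2)\ge-\big[\cH(\theta_2,Z_1)-\cH(\theta_1,Z_1)\big]-\big[\cH(\theta_1,Z_2)-\cH(\theta_2,Z_2)\big].
\end{equation}
For $\theta_1=\theta_2$ this is the monotonicity of the flow rule. For $V_1=V_2=V$ it gives
\[
|\Pi_{\theta_1}V-\Pi_{\theta_2}V|^2\le2L|V||\theta_1-\theta_2|.
\]
Since $\Pi_\theta$ is $1$-Lipschitz, the map $(\theta,V)\mapsto\Pi_\theta V$ is continuous.

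Fix a time step $\tau\in(0,1]$ and write $Da^m=(a^m-a^{m-1})/\tau$ for any sequence $(a^m)$. Let $F^m$ and $r^m$ be the means of $F$ and $r$ over $((m-1)\tau,m\tau)$. We start from $U^0=U_0$, $\theta^0=\theta_0$ and denote the first component of $U^m$ by $v^m$. Put
\[
G^1=F^1,\qquad G^m=F^m-(\nabla\beta(\theta^{m-1}),0)\quad(m\ge2),\qquad q^m=\Div v^{m-1}+r^m\quad(m\ge1).
\]
The scheme is
\begin{gather}
V^m+\tau\cA V^m=U^{m-1}+\tau G^m,\label{s1}\\
U^m=\Pi_{\theta^m}V^m,\qquad P^m=(V^m-U^m)/\tau,\label{s2}\\
De(\theta^m)-\kappa\Delta\theta^m+\beta(\theta^m)q^m=\cH(\theta^m,P^m).\label{s3}
\end{gather}

We measure the mechanical state by a modified $H^1$ norm. Let
\begin{equation}\label{Lambda}
\Lambda(v,\sigma)=\big(Sv,\ \ell(\sigma)I\big),\qquad\ell(\sigma)=\sigma:S-(n\cdot\sigma n)\tr S,
\end{equation}
and define
\[
b(V,Z)=\int_\Omega\Lambda V\cdot(n\cdot\nabla)Z\dd x,\qquad
\cE(U)=\frac12\|\nabla U\|^2-b(U,U)+C_0\|U\|^2.
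\]
Since $|b(V,Z)|\le C\|V\|\|\nabla Z\|$, we can fix $C_0>0$ so that
\begin{equation}\label{equiv}
\tfrac14\|U\|_1^2\le\cE(U)\le C\|U\|_1^2\qquad\text{for all }U\in H^1(\Omega;\VV).
\end{equation}
The values of $\Lambda$ lie in $\Gamma^\perp$. Thus $b(V,Z)=0$ whenever $Z\in H^1(\Omega;\Gamma)$.

\begin{lemma}[Elastic step]\label{lem:elastic}
For every $Y\in X$ there is $V\in X$ with $V+\tau\cA V=Y$. If $\tau\le\tau_0$, then $\cE(V)\le(1+C\tau)\cE(Y)$.
\end{lemma}

\begin{proof}
Write $Y=(y,\varsigma)$. By Korn's inequality and the Lax--Milgram lemma, the problem
\[
v-\tau^2\Div\DD\varepsilon(v)=y+\tau\Div\varsigma\quad\text{in }\Omega,\qquad v\cdot n=0,\quad(\varepsilon(v)n)_{\tan}=0\quad\text{on }\partial\Omega
\]
has a weak solution. Its right-hand side is in $L^2$, so $v\in H^2$ by the standard regularity theory for coercive elliptic systems, cf.~\cite{ADN}. (In a local orthonormal frame containing $n$, the constraint is a homogeneous Dirichlet condition on one component. Tangential difference quotients are therefore admissible, and the equation yields the second normal derivative.) Then $V=(v,\varsigma+\tau\DD\varepsilon(v))$ belongs to $X$ and solves the equation. Moreover,
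\[
\cA V=(Y-V)/\tau\in X,\qquad\|V\|\le\|Y\|,\qquad\|V-Y\|\le C\tau\|V\|_1.
\]
Lemma~\ref{lem:boundary} gives
\[
\tfrac12\|\nabla V\|^2-\tfrac12\|\nabla Y\|^2\le(\nabla(V-Y),\nabla V)\le\int_{\partial\Omega}\Lambda V\cdot(V-Y)+C\tau\|V\|_1^2.
\]
By the divergence theorem for the field $(\Lambda V\cdot(V-Y))\,n$, the boundary integral differs from $b(V,V-Y)$ by at most $C\|V\|_1\|V-Y\|\le C\tau\|V\|_1^2$. Finally,
\[
b(V,V-Y)=b(V,V)-b(Y,Y)-b(V-Y,Y),\qquad|b(V-Y,Y)|\le C\tau\|V\|_1\|Y\|_1.
\]
Together with \eqref{equiv} and $\|V\|\le\|Y\|$, these relations yield $\cE(V)-\cE(Y)\le C\tau(\cE(V)+\cE(Y))$. The claim follows for small $\tau$.
\end{proof}

\begin{lemma}[Plastic step]\label{lem:plastic}
Let $V\in X$ and let $\theta\in H^2_n$ take values in $J$. Put $U=\Pi_\theta V$ and $P=(V-U)/\tau$. Then $U\in X$ and
\[
\cE(U)\le\cE(V)+C\tau\|P\|\big(\|\Delta\theta\|+\|V\|_1\big).
\]
\end{lemma}

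\begin{proof}
By \eqref{proj}, $U$ and $P$ are in $L^2$. We use the Neumann heat kernel $p_s$, the forms $\mathcal D_s$ and the operators $\Delta_s$ of Appendix~\ref{appA}. Since $V=U+\tau P$,
\[
|U(x)-U(y)|^2\le|V(x)-V(y)|^2-2\tau\,(U(x)-U(y))\cdot(P(x)-P(y)).
\]
Apply \eqref{mono} to the last term, multiply by $p_s(x,y)/(2s)$ and integrate. The symmetry of the kernel and Assumption~\ref{ass}\,b) give
\begin{align*}
\mathcal D_s(U)-\mathcal D_s(V)
&\le\frac{2\tau}s\iint p_s(x,y)\big[\cH(\theta(y),P(x))-\cH(\theta(x),P(x))\big]\dd y\dd x\\
&\le2\tau\int_\Omega\Big(\partial_\theta\cH(\theta,P)\,\Delta_s\theta+L|P|\,\frac{\Delta_s(\theta^2)-2\theta\Delta_s\theta}{1+\theta}\Big)\dd x.
\end{align*}
The function $\theta$ is bounded and $\theta^2\in H^2_n$. Hence, as $s\to0$, we have $\Delta_s\theta\to\Delta\theta$ and $\Delta_s(\theta^2)-2\theta\Delta_s\theta\to2|\nabla\theta|^2$ in $L^2$. By \eqref{form} and Lemma~\ref{lem:weighted}, $U\in H^1$ and
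\begin{equation}\label{gradU}
\|\nabla U\|^2\le\|\nabla V\|^2+C\tau\|P\|\|\Delta\theta\|.
\end{equation}

Next we verify the boundary conditions. For $x$ near $\partial\Omega$ let $O=I-2n\otimes n$ and $\mathcal O(v,\sigma)=(Ov,O\sigma O)$. A field $Y\in H^1(\Omega;\VV)$ lies in $X$ exactly when $Y-\mathcal OY$ has zero trace. The map $\mathcal O$ is an isometry of $\VV$ which preserves $\cK(\theta)$, by Assumption~\ref{ass}\,a). It therefore commutes with $\Pi_\theta$, and
\[
|U-\mathcal OU|=|\Pi_\theta V-\Pi_\theta\mathcal OV|\le|V-\mathcal OV|\qquad\text{a.e. near }\partial\Omega.
\]
Both sides are $H^1$ functions, and the right one has zero trace. So $U\in X$.

Now $P\in H^1(\Omega;\Gamma)$, whence $b(U,U)=b(U,V)$ and
\[
b(V,V)-b(U,U)=\tau\,b(P,V)\le C\tau\|P\|\|V\|_1.
\]
We combine this with \eqref{gradU} and $\|U\|\le\|V\|$.
\end{proof}

\begin{lemma}[Existence of approximate solutions]
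For every $m\ge1$ there exist $V^m,U^m\in X$ and $\theta^m\in H^2_n$, with $\theta^m\in J$, which satisfy \eqref{s1}--\eqref{s3} a.e. in $\Omega$.
\end{lemma}

\begin{proof}
We argue by induction. We have $G^m\in X$, because for $m\ge2$ the field $\nabla\beta(\theta^{m-1})$ is in $H^1$ and is tangent to $\partial\Omega$. Lemma~\ref{lem:elastic} provides $V^m$. For $s\in\R$ put
\[
\Phi(x,s)=\cH\big(\cT s,\,V^m(x)-\Pi_{\cT s}V^m(x)\big)-\tau\beta(\cT s)\,q^m(x).
\]
This is a Carath\'eodory function, and $|\Phi(\cdot,s)|\le L|V^m|+\sup|\beta|\,|q^m|\in L^2(\Omega)$.

Let $\psi_1,\psi_2,\dots$ be an orthonormal basis of eigenfunctions of the Neumann Laplacian. We seek $\vartheta_l\in\operatorname{span}\{\psi_1,\dots,\psi_l\}$ with
\begin{equation}\label{galerkin}
\big(e(\vartheta_l)-e(\theta^{m-1}),\psi_j\big)+\tau\kappa(\nabla\vartheta_l,\nabla\psi_j)=\big(\Phi(\cdot,\vartheta_l),\psi_j\big),\qquad j=1,\dots,l.
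\end{equation}
Since $e(s)s\ge s^2/L$, the problem is coercive. Brouwer's theorem gives a solution, and testing with $\vartheta_l$ bounds it in $H^1$ independently of $l$. Along a subsequence, $\vartheta_l\to\theta^m$ weakly in $H^1$, strongly in $L^2$ and a.e. By dominated convergence, $\theta^m$ satisfies \eqref{galerkin} for all test functions in $H^1$. Hence $\theta^m\in H^2_n$.

We may now test with $z=\theta^m-\cT\theta^m$. As $\theta^{m-1}\in J$, we have $(e(\theta^m)-e(\theta^{m-1}))z\ge z^2/L$. Where $z<0$ we have $\Phi(\cdot,\theta^m)\ge0$, because $\beta(0)=0$. Where $z>0$ we have $\Phi(\cdot,\theta^m)=0$, by Assumption~\ref{ass}\,d). Thus $L^{-1}\|z\|^2+\tau\kappa\|\nabla z\|^2\le0$, and $\theta^m\in J$. Define $U^m$ and $P^m$ by \eqref{s2}. Then \eqref{s3} holds, and $U^m\in X$ by Lemma~\ref{lem:plastic}.
\end{proof}

\subsection{Boundedness of approximate solutions}
Let $W^m=G^m-\cA V^m$ be the elastic trial rate. By \eqref{s1} and \eqref{s2},
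\begin{equation}\label{disc}
DU^m+P^m=W^m.
\end{equation}
The next lemma is the step that requires \eqref{stab}.

\begin{lemma}\label{lem:point}
Almost everywhere in $\Omega$,
\begin{gather}
|P^m|\le|W^m|+L|D\theta^m|,\label{p1}\\
\big(De(\theta^m)-\cH(\theta^m,P^m)\big)D\theta^m\ge\delta|D\theta^m|^2-L|W^m||D\theta^m|.\label{p2}
\end{gather}
\end{lemma}

\begin{proof}
We always have $De(\theta^m)D\theta^m\ge L^{-1}|D\theta^m|^2$ and $\cH\ge0$. This proves \eqref{p2} where $D\theta^m\le0$, and both claims where $P^m=0$.

At a point where $P^m\ne0$, put $\nu=P^m/|P^m|$, $\gamma_0=\cH(\theta^{m-1},\nu)$ and $\gamma_1=\cH(\theta^m,\nu)$. Then $U^m\cdot\nu=\gamma_1$. Also $U^{m-1}\cdot\nu\le\gamma_0$, because $U^{m-1}\in\cK(\theta^{m-1})$. Multiplying \eqref{disc} by $\nu$, we get
\[
|P^m|\le|W^m|+\frac{\gamma_0-\gamma_1}\tau,
\]
which implies \eqref{p1}. Multiply this by $\gamma_1\in[0,L]$ and use $\gamma_1(\gamma_0-\gamma_1)\le\frac12(\gamma_0^2-\gamma_1^2)$. The result is
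\[
\cH(\theta^m,P^m)\le L|W^m|-\frac{\gamma_1^2-\gamma_0^2}{2\tau}.
\]
If $D\theta^m>0$, it follows from \eqref{delta} that
\[
De(\theta^m)-\cH(\theta^m,P^m)\ge\frac1\tau\int_{\theta^{m-1}}^{\theta^m}\big(c(s)+\cH(s,\nu)\partial_\theta\cH(s,\nu)\big)\dd s-L|W^m|\ge\delta D\theta^m-L|W^m|.
\]
This gives \eqref{p2} in the remaining case.
\end{proof}

Set $d_0=0$ and $d_m=\|P^m\|^2+\|D\theta^m\|^2+\|\Delta\theta^m\|^2$ for $m\ge1$.

\begin{lemma}\label{lem:heat}
There is $C_1>0$ such that
\[
d_m+C_1D\|\nabla\theta^m\|^2\le C\big(\|W^m\|^2+\|\beta(\theta^m)q^m\|^2\big).
\]
\end{lemma}

\begin{proof}
Test \eqref{s3} with $D\theta^m\in H^1$. We use \eqref{p2}, the inequality $(\nabla\theta^m,\nabla D\theta^m)\ge\frac12D\|\nabla\theta^m\|^2$ and Young's inequality to obtain
\[
\delta\|D\theta^m\|^2+\kappa D\|\nabla\theta^m\|^2\le C\big(\|W^m\|^2+\|\beta(\theta^m)q^m\|^2\big).
\]
On the other hand, \eqref{p1} and \eqref{s3} give
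\[
d_m\le C'\big(\|D\theta^m\|^2+\|W^m\|^2+\|\beta(\theta^m)q^m\|^2\big)
\]
with $C'=C'(L,\kappa)$. Add the first inequality, multiplied by $C'/\delta$, to the second.
\end{proof}

For $T>0$ let
\[
A_T=\|U_0\|_1^2+\|\nabla\theta_0\|^2+\int_0^{T+1}\|F\|_1^2\dd t+\sup_{t\le T+1}\|r(t)\|^2,
\]
and put $\omega_m=1+\|\beta(\theta^m)\|_\infty^2$.

\begin{lemma}\label{lem:bound}
If $\tau_0$ is small enough, then for $\tau\le\tau_0$ and $m\tau\le T+1$,
\[
\|U^m\|_1^2+\|\nabla\theta^m\|^2+\tau\sum_{i=1}^m\big(d_i+\|DU^i\|^2+\|V^i\|_1^2\big)\le CA_T\exp\Big(C\tau\sum_{i=1}^m\omega_i\Big).
\]
\end{lemma}

\begin{proof}
Write $E_m=\cE(U^m)+\|\nabla\theta^m\|^2+A_T$ and $a_m=\|F^m\|_1^2$. By Jensen's inequality, $\tau\sum_{i\le m}a_i\le A_T$. Assumption~\ref{ass}\,c) and Lemma~\ref{lem:weighted} give
\[
\|G^m\|^2\le C(a_m+E_{m-1}),\qquad\|G^m\|_1^2\le C(a_m+d_{m-1}),\qquad\|q^m\|^2\le CE_{m-1}.
\]
Since $\cE$ is a positive quadratic form,
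\[
\cE(U^{m-1}+\tau G^m)\le(1+\tau)\cE(U^{m-1})+(\tau+\tau^2)\cE(G^m).
\]
Lemma~\ref{lem:elastic} then yields
\begin{equation}\label{EV}
\cE(V^m)\le\cE(U^{m-1})+C\tau(E_{m-1}+a_m+d_{m-1}).
\end{equation}
In particular,
\begin{equation}\label{VW}
\|V^m\|_1^2+\|W^m\|^2\le C(E_{m-1}+a_m+\tau d_{m-1}).
\end{equation}
Inserting \eqref{EV} and \eqref{VW} into Lemmas~\ref{lem:plastic} and~\ref{lem:heat}, we find
\begin{align}
D\cE(U^m)&\le C_2(E_{m-1}+a_m+d_{m-1}+d_m),\label{mech}\\
d_m+C_1D\|\nabla\theta^m\|^2&\le C_3(\omega_mE_{m-1}+a_m+\tau d_{m-1}).\label{therm}
\end{align}
Let $C_4=2C_2+2$ and decrease $\tau_0$ so that $C_3C_4\tau_0\le1$. Add \eqref{therm}, multiplied by $C_4$, to \eqref{mech}:
\[
D\big(\cE(U^m)+C_1C_4\|\nabla\theta^m\|^2\big)+(C_2+2)d_m\le C(\omega_mE_{m-1}+a_m)+(C_2+1)d_{m-1}.
\]
Therefore the numbers
\[
z_m=\cE(U^m)+C_1C_4\|\nabla\theta^m\|^2+A_T+(C_2+1)\tau d_m+\tau\sum_{i=1}^md_i
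\]
satisfy $z_m\le(1+C\tau\omega_m)z_{m-1}+C\tau a_m$ and $z_0\le CA_T$. Iteration gives
\[
z_m\le CA_T\exp\Big(C\tau\sum_{i=1}^m\omega_i\Big).
\]
The terms with $V^i$ and $DU^i=W^i-P^i$ are estimated by summing \eqref{VW}. This produces a factor $1+m\tau$, which is absorbed by the exponential because $\omega_i\ge1$.
\end{proof}

\subsection{Limit passage $\tau\to0$}\label{sec:limit}
For a sequence $(a^m)$, let $\hat a_\tau$ be its piecewise affine interpolant. Let $\bar a_\tau$ and $\underline a_\tau$ equal $a^m$ and $a^{m-1}$, respectively, on $((m-1)\tau,m\tau]$. We write $\hat e_\tau$ for the affine interpolant of $e(\theta^m)$.

Since $\omega_m\le1+\sup|\beta|^2$, Lemma~\ref{lem:bound} bounds $\hat U_\tau$ and $\hat\theta_\tau$ in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, and $\hat e_\tau$ in $H^1(0,T;L^2)$. The three interpolants of each of these quantities differ by $O(\tau)$ in $L^2(Q_T)$, and so do $\bar V_\tau$ and $\bar U_\tau$. By the Rellich and Arzel\`a--Ascoli theorems and a diagonal argument, there is a sequence $\tau\to0$ such that, for every $T$,
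\[
\begin{array}{ll}
(\hat U_\tau,\hat\theta_\tau)\to(U,\theta)&\text{in }C([0,T];L^2)\text{ and weakly in }H^1(0,T;L^2),\\[2pt]
\bar U_\tau,\ \underline U_\tau,\ \bar V_\tau\to U&\text{in }L^2(Q_T)\text{ and weakly in }L^2(0,T;X),\\[2pt]
\bar\theta_\tau\to\theta&\text{in }L^2(Q_T)\text{ and weakly in }L^2(0,T;H^2_n),\\[2pt]
(\bar U_\tau,\bar\theta_\tau)\to(U,\theta)&\text{a.e. in }Q_T,\\[2pt]
\hat e_\tau\rightharpoonup e(\theta)&\text{weakly in }H^1(0,T;L^2),\\[2pt]
\bar P_\tau\rightharpoonup P&\text{weakly in }L^2(Q_T;\Gamma).
\end{array}
\]
The limit satisfies the initial and boundary conditions, and $\theta\in J$.

The functions $\beta(\underline\theta_\tau)$ converge to $\beta(\theta)$ in $L^2(Q_T)$ and are bounded in $L^\infty(0,T;H^1)$. Hence $\bar G_\tau\rightharpoonup F-(\nabla\beta(\theta),0)$ in $L^2(Q_T)$, and \eqref{disc} gives the first line of \eqref{abstract}.

We turn to the flow rule. From $\bar U_\tau=\Pi_{\bar\theta_\tau}\bar U_\tau$ and the continuity of $\Pi$ we get $U\in\cK(\theta)$. Thus $U\cdot P\le\cH(\theta,P)$ a.e. Moreover,
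\begin{equation}\label{diss}
\cH(\bar\theta_\tau,\bar P_\tau)=\bar U_\tau\cdot\bar P_\tau\rightharpoonup U\cdot P\qquad\text{weakly in }L^1(Q_T).
\end{equation}
We may freeze the temperature, since
\[
|\cH(\bar\theta_\tau,\bar P_\tau)-\cH(\theta,\bar P_\tau)|\le L|\bar\theta_\tau-\theta||\bar P_\tau|\to0\qquad\text{in }L^1(Q_T).
\]
The functional $Z\mapsto\int_{Q_T}\cH(\theta,Z)$ is convex and continuous on $L^2(Q_T;\Gamma)$. Therefore
\[
\int_{Q_T}\cH(\theta,P)\le\liminf_{\tau\to0}\int_{Q_T}\cH(\theta,\bar P_\tau)=\int_{Q_T}U\cdot P.
\]
It follows that $U\cdot P=\cH(\theta,P)$ a.e., which completes the second line of \eqref{abstract}.

Finally, $\beta(\bar\theta_\tau)\to\beta(\theta)$ strongly and $\bar q_\tau\rightharpoonup\Div v+r$ weakly in $L^2(Q_T)$. Together with \eqref{diss}, this lets us pass to the limit in \eqref{s3} and obtain the third line of \eqref{abstract}.

By \eqref{agmon}, $\bar\theta_\tau\to\theta$ in $L^2(0,T;L^\infty)$. Lemma~\ref{lem:bound} and lower semicontinuity thus give, for $t\le T$,
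\begin{multline}\label{limit-est}
\|U(t)\|_1^2+\|\nabla\theta(t)\|^2+\int_0^t\big(\|U_t\|^2+\|P\|^2+\|\theta_t\|^2+\|\Delta\theta\|^2\big)\dd s\\
\le CA_T\exp\Big(Ct+C\int_0^t\|\beta(\theta)\|_\infty^2\dd s\Big).
\end{multline}
Undoing the transformation of Subsection~\ref{sec:transform}, we obtain a global strong solution. If $f=0$ and $g=0$, we take $w=0$ and $\phi=0$, and \eqref{limit-est} implies \eqref{main-est}. This proves part (i).

\subsection{Limit passage $N\to\infty$}
Now let $\beta(\theta)=\alpha\theta$ with $0<\alpha\le L$. For $N\ge1$ put
\[
\beta_N(\theta)=\frac{\alpha N\theta}{N+\theta}.
\]
These functions are bounded, satisfy $0\le\beta_N\le\alpha\theta$, and fulfil Assumption~\ref{ass}\,c) with $3L$ in place of $L$. Let $(U_N,P_N,\theta_N)$ be the corresponding solutions constructed above, and set
\[
\Theta_N(t)=\int_0^t\|\theta_N\|_\infty^2\dd s.
\]
Fix $T$. Below, $C_*$ denotes constants which depend also on $T$ and the data, but not on $N$ or $\alpha$. By \eqref{limit-est} and $\|\theta_N(t)\|\le\|\theta_0\|+\sqrt t\,\|\partial_t\theta_N\|_{L^2(Q_t)}$,
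\[
\sup_{s\le t}\|\theta_N(s)\|_1^2+\int_0^t\|\theta_N\|_{H^2}^2\dd s\le C_*\exp\big(C_5\alpha^2\Theta_N(t)\big),\qquad t\le T.
\]
Hence \eqref{agmon} and the Cauchy--Schwarz inequality give
\[
\Theta_N(t)\le C_*\sqrt t\,\exp\big(C_5\alpha^2\Theta_N(t)\big),\qquad t\le T.
\]
If $C_5\alpha^2\Theta_N(t)=1$ at some $t\le T$, then $t\ge t_*\alpha^{-4}$ with $t_*=(3C_5C_*)^{-2}$. Since $\Theta_N$ is continuous and vanishes at $0$, we conclude that $C_5\alpha^2\Theta_N\le1$ on $[0,T']$, where $T'=\min\{T,t_*\alpha^{-4}\}$.

Thus \eqref{limit-est} is uniform in $N$ on $[0,T']$, and a subsequence of $(U_N,P_N,\theta_N)$ converges to some $(U,P,\theta)$ in the topologies of Subsection~\ref{sec:limit}. Since $|\beta_N(\theta_N)-\beta_N(\theta)|\le\alpha|\theta_N-\theta|$, dominated convergence gives $\beta_N(\theta_N)\to\alpha\theta$ in $L^2(Q_{T'})$. The limit passage in the three lines of \eqref{abstract} is now the same as before. This proves part (ii). \qed

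\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Suppose that \eqref{stab-hom} fails at $\theta_*\in J$, and write $k_*,k_*',c_*$ for the values of $k,k',c$ there. Then $R>0$, $k_*>0$ and
\[
\gamma:=\frac{R^2k_*k_*'}{2\mu c_*}\le-1.
\]
Choose $\Sigma\in K_0$ with $|\Sigma|=R$, a ball $B\Subset\Omega$, and $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $B$. Take $f=0$, $g=0$ and
\[
u_0=0,\qquad v_0(x)=\chi(x)\Sigma x,\qquad\ep_0=-\frac{k_*}{2\mu}\chi\Sigma,\qquad\theta_0=\theta_*.
\]
Then $\sigma_0=\chi k_*\Sigma$, so the data are smooth and admissible. On $B$ we have $\sigma_0=k_*\Sigma$, $\varepsilon(v_0)=\Sigma$ and $\Div v_0=0$.

Assume that a strong solution exists on some interval $(0,T)$. Fix $\varphi\in C_c^\infty(B)$ with $\varphi\ge0$ and $\int\varphi=1$, and put
\[
\Xi(t)=\int_0^t\!\!\int_\Omega\varphi\,\sigma^d:\ep_t\dd x\dd s\ge0.
\]
As $t\to0$, we have $\sigma(t)\to\sigma_0$ and $\theta(t)\to\theta_*$ in $L^2$, and $u_t(t)\rightharpoonup v_0$ in $H^1$. The heat equation therefore gives
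\begin{equation}\label{n1}
\int_\Omega\varphi\big(e(\theta(t))-e(\theta_*)\big)\dd x=\Xi(t)+\int_0^t\!\!\int_\Omega\big(\kappa\theta\Delta\varphi-\varphi\beta(\theta)\Div u_t\big)\dd x\dd s=\Xi(t)+o(t).
\end{equation}
In the same way, $\sigma^d_t=2\mu(\varepsilon(u_t)^d-\ep_t)$ gives
\begin{equation}\label{n2}
\frac1{4\mu}\int_\Omega\varphi\big(|\sigma^d(t)|^2-R^2k_*^2\big)\dd x=\int_0^t\!\!\int_\Omega\varphi\,\sigma^d:\varepsilon(u_t)\dd x\dd s-\Xi(t)=k_*R^2t-\Xi(t)+o(t).
\end{equation}

Since $H(\theta,\Sigma)=R^2k(\theta)$, Assumption~\ref{ass}\,b) implies
\[
k(\theta)^2-k_*^2=2k_*(k(\theta)-k_*)+(k(\theta)-k_*)^2\le2k_*k_*'(\theta-\theta_*)+C|\theta-\theta_*|^2.
\]
As $c$ is Lipschitz, $|e(\theta)-e(\theta_*)-c_*(\theta-\theta_*)|\le C|\theta-\theta_*|^2$. The constraint $|\sigma^d|\le Rk(\theta)$ now yields
\begin{equation}\label{n3}
\frac1{4\mu}\big(|\sigma^d|^2-R^2k_*^2\big)\le\gamma\big(e(\theta)-e(\theta_*)\big)+C|\theta-\theta_*|^2.
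\end{equation}
Moreover, $\|\theta(t)-\theta_*\|^2\le t\int_0^t\|\theta_t\|^2\dd s=o(t)$. We integrate \eqref{n3} against $\varphi$ and insert \eqref{n1} and \eqref{n2}. The result is
\[
k_*R^2t\le(1+\gamma)\,\Xi(t)+o(t)\le o(t),
\]
a contradiction. The last assertion of the theorem follows by combining this with Theorem~\ref{thm:main}\,(i). \qed

\appendix

\section{}\label{appA}

We collect standard facts about the Neumann Laplacian, whose domain is $H^2_n$. Its heat kernel $p_s(x,y)$ is nonnegative and symmetric, and $\int_\Omega p_s(x,y)\dd y=1$. For $\varphi\in L^2$ put
\begin{gather*}
\Delta_s\varphi(x)=\frac1s\int_\Omega p_s(x,y)\big(\varphi(y)-\varphi(x)\big)\dd y,\\
\mathcal D_s(\varphi)=\frac1{2s}\iint p_s(x,y)|\varphi(x)-\varphi(y)|^2\dd x\dd y=-(\Delta_s\varphi,\varphi).
\end{gather*}
If $-\Delta\psi_j=\zeta_j\psi_j$, then $-\Delta_s\psi_j=s^{-1}(1-\exp(-s\zeta_j))\psi_j$. These multipliers increase to $\zeta_j$ as $s\downarrow0$. Hence $\Delta_s\varphi\to\Delta\varphi$ in $L^2$ for $\varphi\in H^2_n$, and
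\begin{equation}\label{form}
\lim_{s\to0}\mathcal D_s(\varphi)=
\begin{cases}\|\nabla\varphi\|^2&\text{if }\varphi\in H^1,\\+\infty&\text{otherwise.}\end{cases}
\end{equation}
This applies to $\VV$-valued functions componentwise in an orthonormal basis. We also use the elliptic estimate $\|\nabla\varphi\|_1\le C\|\Delta\varphi\|$ for $\varphi\in H^2_n$, and Agmon's inequality
\begin{equation}\label{agmon}
\|\varphi\|_\infty^2\le C\|\varphi\|_1\|\varphi\|_{H^2}\le C\|\varphi\|^{1/2}\|\varphi\|_{H^2}^{3/2}\qquad\text{for }\varphi\in H^2(\Omega).
\end{equation}
The following inequality is of a well-known type, cf.~\cite{LV}.

\begin{lemma}\label{lem:weighted}
If $\theta\in H^2_n$ takes values in $J$, then
\[
\Big\|\frac{|\nabla\theta|^2}{1+\theta}\Big\|+\|\nabla\beta(\theta)\|_1\le C\|\Delta\theta\|.
\]
\end{lemma}

\begin{proof}
Since $\nabla\theta\in L^6$, the function $z=|\nabla\theta|^2/(1+\theta)$ is in $L^2$ and the field $z\nabla\theta$ is in $W^{1,6/5}$. Its normal trace vanishes. Integrating its divergence, we get
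\[
\|z\|^2=\int_\Omega\frac{|\nabla\theta|^2\Delta\theta+2\nabla^2\theta\,\nabla\theta\cdot\nabla\theta}{1+\theta}\dd x\le\|z\|\big(\|\Delta\theta\|+2\|\nabla^2\theta\|\big).
\]
Thus $\|z\|\le C\|\Delta\theta\|$. The second bound follows from $|\nabla\beta(\theta)|\le L|\nabla\theta|$ and $|\nabla^2\beta(\theta)|\le L(|\nabla^2\theta|+z)$.
\end{proof}

\section{}\label{appB}

The operator $\cA$ is skew-symmetric on $X$ in $L^2$. The next lemma computes its failure to be skew-symmetric in $H^1$. The calculation is in the spirit of the classical curvature identities for tangent vector fields, cf.~\cite[Section~3.1]{Grisvard}.

\begin{lemma}\label{lem:boundary}
Let $V=(v,\sigma)\in X$ with $v\in H^2$ and $\cA V\in X$. Then, with $\Lambda$ given by \eqref{Lambda},
\[
\Big|(\nabla\cA V,\nabla V)-\int_{\partial\Omega}\Lambda V\cdot\cA V\Big|\le C\|V\|_1^2.
\]
\end{lemma}

\begin{proof}
Repeated indices are summed. Put $z=\Div\sigma$ and $M_{il}=\partial_lv_i$. The fields $z$, $M$ and $\sigma$ are in $H^1$. On $\partial\Omega$, with $s=n\cdot\sigma n$ and $a=n\cdot Mn$, the hypotheses say that
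\[
v\cdot n=0,\qquad z\cdot n=0,\qquad\sigma n=sn,\qquad(M+M^T)n=2an.
\]
The tangential derivatives $\partial_j'=\partial_j-n_jn_l\partial_l$ are bounded from $H^{1/2}(\partial\Omega)$ to $H^{-1/2}(\partial\Omega)$; we denote this duality by $\langle\cdot,\cdot\rangle$. They satisfy $n_j\partial_j'=0$ and $\partial_j'n_l=S_{lj}$, and they obey the Leibniz rule when one factor is smooth. For $\varphi,\psi\in H^1(\Omega)$,
\begin{equation}\label{null}
\int_\Omega(\partial_l\varphi\,\partial_j\psi-\partial_j\varphi\,\partial_l\psi)\dd x=\langle n_l\partial_j'\psi-n_j\partial_l'\psi,\varphi\rangle.
\end{equation}
For smooth functions this is the divergence theorem, and the general case follows by density.

Call an expression \emph{negligible} if it is a finite sum of integrals over $\partial\Omega$ of terms $\sigma_{ij}v_l$ and $\sigma_{ij}\partial_k'v_l$, with smooth coefficients depending only on $\Omega$. By the trace theorem and the above duality, a negligible expression is bounded by $C\|\sigma\|_1\|v\|_1$.

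Tangential differentiation of $v\cdot n=0$ gives $M^Tn=an-Sv$, and therefore $Mn=an+Sv$. On $\partial\Omega$ we also have
\begin{equation}\label{tang}
a=\Div v-\partial_i'v_i,\qquad M_{il}S_{lj}=(\partial_l'v_i)S_{lj}.
\end{equation}
Using the symmetry of $\sigma$, an integration by parts and \eqref{null}, we obtain
\begin{align*}
-(\nabla\cA V,\nabla V)&=\int_\Omega\big(\partial_lz_i\,M_{il}+\partial_l\sigma_{ij}\,\partial_jM_{il}\big)\dd x\\
&=\int_{\partial\Omega}z\cdot Mn+\int_\Omega\big(\partial_l\sigma_{ij}\,\partial_jM_{il}-\partial_j\sigma_{ij}\,\partial_lM_{il}\big)\dd x\\
&=\int_{\partial\Omega}z\cdot Sv+\langle n_l\partial_j'M_{il},\sigma_{ij}\rangle-\langle n_i\partial_l'M_{il},s\rangle.
\end{align*}
The Leibniz rule and the formulas for $Mn$ and $M^Tn$ give
\begin{align*}
n_l\partial_j'M_{il}&=n_i\partial_j'a+aS_{ij}+\partial_j'(Sv)_i-M_{il}S_{lj},\\
n_i\partial_l'M_{il}&=a\tr S-\partial_l'(Sv)_l-M_{il}S_{li}.
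\end{align*}
The only term with a derivative of $a$ drops out, since $\langle n_i\partial_j'a,\sigma_{ij}\rangle=\langle n_j\partial_j'a,s\rangle=0$. By \eqref{tang}, the terms containing $Sv$ or $MS$ are negligible, and $a$ may be replaced by $\Div v$ with a negligible error. Hence, up to a negligible expression, $-(\nabla\cA V,\nabla V)$ equals
\[
\int_{\partial\Omega}\Big(z\cdot Sv+(\sigma:S-s\tr S)\Div v\Big)=-\int_{\partial\Omega}\Lambda V\cdot\cA V.\qedhere
\]
\end{proof}

\end{document}
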